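\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title[Systems with Degenerate Fibers over Products of Curves]{The Dynamical Mordell--Lang Conjecture for Systems with Degenerate Fibers over Products of Curves}
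\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mishra proved the dynamical Mordell--Lang conjecture for endomorphisms that are relatively \'etale over a product of curves. We extend this theorem to rational maps that may be ramified, contracting or undefined along finitely many fibers of the nonlinear coordinates, and we remove the smoothness hypothesis. These fibers may lie over any points that are preperiodic, precritical or eventually stable. They may lie over arbitrary points when the coordinate maps are power maps, Chebyshev polynomials, Latt\`es maps, or polynomials $z^q+c$ with $q$ a prime power and $c$ an algebraic integer. The arithmetic input is a simultaneous Hasse principle for marked points that need not be critical. Its proof compares an orbit count on a Galois coset with large Galois orbits along the forward orbit, which come from Faltings' theorem.
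\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and Summary of the Method}

\section{Introduction}

Let $F$ be a self-map of a complex quasi-projective variety $X$, let $x\in X(\CC)$, and let $V\subseteq X$ be closed. The dynamical Mordell--Lang conjecture \cite{GT} asserts that the return set
\[
S_F(x,V)=\{n\ge0:F^n(x)\in V\}
\]
is a finite union of arithmetic progressions, where a single integer counts as a progression. Mishra \cite[Theorem~1.1]{Mishra} proved this when $X$ is smooth over a product of curves, $F$ lies over an endomorphism of that product, and $F$ is \'etale on \emph{every} fiber. In this paper we allow fibers on which nothing is assumed.

\begin{definition}
Let $\pi:X\to B$ and $\beta:B\to B$ be morphisms, let $B^\circ\subseteq B$ be open, and put $X^\circ=\pi^{-1}(B^\circ)$. A morphism $F:X^\circ\to X$ is \emph{relatively unramified over $\beta$} if $\pi\circ F=\beta\circ\pi$ and $(\pi,F):X^\circ\to B\times X$ is unramified. The last condition says that no nonzero Zariski tangent vector is killed by both $d\pi$ and $dF$. We call the fibers over $B\setminus B^\circ$ \emph{degenerate}.
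\end{definition}

A relatively \'etale endomorphism in the sense of \cite{Mishra} is relatively unramified, with $B^\circ=B$.

\begin{definition}
Let $\varphi\in\CC(z)$ have degree at least $2$. A point $\alpha\in\PP^1(\CC)$ is \emph{admissible} for $\varphi$ if at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\alpha$ is preperiodic.
\item $\alpha$ is \emph{precritical}: $\varphi^n(\alpha)$ is a critical point for some $n\ge0$.
\item $\varphi$ is \emph{dynamically affine}: it is conjugate to $z^{\pm d}$, to a signed Chebyshev polynomial $\pm T_d$, or to a Latt\`es map.
\item $\alpha$ is \emph{eventually stable}: over a finitely generated field of definition of $\varphi$ and $\alpha$, the number of Galois orbits on $\varphi^{-n}(\alpha)$ is bounded in $n$.
\end{enumerate}
\end{definition}

Condition (d) is independent of the field, because a finitely generated extension replaces the Galois group by an open subgroup.

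\begin{theorem}[Systems with degenerate fibers]\label{thm:main}
Let $B'$ be a finite, possibly empty, product of smooth projective connected complex curves, and let $\beta'$ be any endomorphism of $B'$. Let $g\ge0$, let $\varphi_1,\dots,\varphi_g\in\CC(z)$ have degree at least $2$, and let $A_1,\dots,A_g\subseteq\PP^1(\CC)$ be finite. Put
\[
B=B'\times(\PP^1)^g,\qquad \beta=(\beta',\varphi_1,\dots,\varphi_g),\qquad B^\circ=B'\times\prod_{i=1}^g(\PP^1\setminus A_i).
\]
Let $X$ be a quasi-projective complex variety, let $\pi:X\to B$ be any morphism, and let $F:X^\circ\to X$ be relatively unramified over $\beta$.

If every point of each $A_i$ is admissible for $\varphi_i$, then $S_F(x,V)$ is a finite union of arithmetic progressions for every $x$ whose orbit stays in $X^\circ$ and every closed $V\subseteq X$.
\end{theorem}

The case $g=0$ already contains the main theorem of \cite{Mishra}, without the assumption that $\pi$ is smooth. Note that $X^\circ$ is usually not invariant, so one cannot simply discard the degenerate fibers. If $F$ extends to an endomorphism of $X$ and no $A_i$ contains a periodic point, then each orbit meets the degenerate fibers finitely often, and the theorem gives the full conjecture for $F$.

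For many coordinate maps there is no condition at all on the sets $A_i$.

\begin{theorem}[Arbitrary degenerate fibers]\label{thm:arbitrary}
The conclusion of Theorem~\ref{thm:main} holds for arbitrary finite sets $A_i$, provided that each $\varphi_i$ is of one of the following two kinds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi_i$ is dynamically affine.
\item For some prime $p$, which may depend on $i$, and some embedding of its coefficient field in $\ov\QQ_p$, the map $\varphi_i$ has good reduction of the form $\gamma(z^{p^j})$ with $\gamma$ a M\"obius transformation.
\end{enumerate}
\end{theorem}

Kind (ii) includes $z^q+c$ whenever $q$ is a prime power and $c$ is an algebraic integer or is transcendental. For general maps we can leave one grand orbit unrestricted.

\begin{theorem}[One unrestricted grand orbit]\label{thm:one}
The conclusion of Theorem~\ref{thm:main} also holds if the inadmissible points all belong to $A_1$ and lie in one grand orbit of $\varphi_1$, provided that $A_i$ consists of preperiodic points whenever $\varphi_i$ is dynamically affine.
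\end{theorem}

\begin{corollary}[Skew products and recurrences]\label{cor:skew}
Let $\beta$ and $B^\circ$ be as in one of the three theorems above, and let $b$ be a point whose $\beta$-orbit stays in $B^\circ$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $Y$ be quasi-projective, and let $\psi:B^\circ\times Y\to Y$ be a morphism such that every map $\psi(z,\cdot)$ is unramified. Then the conjecture holds for the orbit of any point $(b,y)$ under $(z,y)\mapsto(\beta(z),\psi(z,y))$.
\item Let $P_0,\dots,P_{r-1}$ be regular functions on $B^\circ$, with $P_0$ nowhere zero. If
\[
u_{n+r}=\sum_{j=0}^{r-1}P_j(\beta^n(b))\,u_{n+j}\qquad(n\ge0),
\]
then $\{n:u_n=0\}$ is a finite union of arithmetic progressions.
\end{enumerate}
\end{corollary}

For example, the conjecture holds for the endomorphism
\[
(z_1,\dots,z_g,u,w)\longmapsto\bigl(z_1^2+c_1,\dots,z_g^2+c_g,\ w,\ Q(z_1,\dots,z_g,w)+q_1(z_1)\cdots q_g(z_g)\,u\bigr)
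\]
of $\mathbb A^{g+2}$. Here the $c_i$ are algebraic integers, $Q$ is any polynomial, and $q_i$ is any nonzero polynomial with no root periodic under $z^2+c_i$. This map is relatively \'etale over its first $g$ coordinates only when all the $q_i$ are constant.

The statement one would like is Theorem~\ref{thm:main} with no admissibility hypothesis. We do not prove it. For coordinate maps defined over $\ov\QQ$, it follows from Theorem~\ref{thm:main} and the dynamical Lehmer conjecture. Indeed, transcendental points are eventually stable because $\varphi^n(z)-t$ is irreducible, and that conjecture implies eventual stability of all wandering algebraic points \cite[Section~3.1]{JL}. The recent counterexample of Tucker and Zhu \cite{TZ} to the eventual stability conjecture of \cite{JL} concerns a preperiodic point, which is admissible in any case.

\subsection{Motivation}

Degenerate fibers are hard to avoid. Every morphism from a projective variety to $\mathrm{GL}_r$ is constant, so a linear recurrence whose coefficients vary over $B$ must have singular points. In the same way, a family of polynomial automorphisms degenerates wherever its Jacobian vanishes or its coefficients have poles. The resulting ramification and indeterminacy are unrelated to the critical points of the base map.

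The restriction to coordinates of degree at least $2$ has a reason as well. Over the translation $z\mapsto z+1$, Corollary~\ref{cor:skew}(b) would be the Skolem--Mahler--Lech theorem for all recurrences with polynomial coefficients. That is a well-known open problem of Rubel; see \cite{BBY}.

\subsection{The Results in Context}

Bell, Ghioca and Tucker \cite{BGT} proved the conjecture for \'etale maps by $p$-adic interpolation of orbits. For a ramified map, this method needs a prime at which the orbit eventually avoids the ramification locus. With one nonlinear coordinate, such a prime can be found among the prime divisors of the orbit. This approach appears in \cite{BGKT}, in the work of Bell and Zhong \cite{BZ} on the product of a rational function with an \'etale map, and in the work of Ghioca and Xie \cite{GX}. The last paper treats skew-linear maps over a single $\PP^1$, and in that case it needs no condition on the degenerate fibers. For results obtained by valuative and height methods, see \cite{Xie,XYZ,YZ}.

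With several coordinates, one wants a single prime at which several given points are all nonperiodic. Benedetto, Ghioca, Hutz, Kurlberg, Scanlon and Tucker \cite{BGHKST} found such primes when at most one of the points is wandering. Mishra \cite{Mishra} and Zhang \cite{Zhang} independently treated any number of \emph{critical} points, and so proved the conjecture for split maps. Both use the inertia produced by a critical cycle, and Mishra points out that the method does not reach arbitrary marked points. Our main task is to treat wandering marked points that produce no such inertia.

Several ingredients have a history. Counting fixed points in the backward tree under a stability hypothesis is central to Jones's work on prime divisors of orbits \cite{Jones}, which follows Odoni. Genus estimates for fiber products were combined with Faltings' theorem along an orbit in \cite{CJS,Pakovich}. Our treatment of dynamically affine maps is classical Kummer theory \cite{Ribet}; see also \cite{Pink,Perucca}. Finally, we use Mishra's structure theorem for endomorphisms of products of curves to handle the factor $B'$.

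\section{A Description of the Approach}

\subsection{The Hasse principle for marked points}

Let $K\subseteq\CC$ be finitely generated over $\QQ$. A \emph{marked pair} over $K$ is a pair $(\varphi,\alpha)$ with $\varphi\in K(z)$ of degree at least $2$ and $\alpha\in\PP^1(K)$. By a \emph{place} we mean an embedding $v:\ov K\to\ov\QQ_p$ for some prime $p$. It is \emph{good} for $\varphi$ if $\varphi$ has good reduction and $p>\deg\varphi$. Reduction at $v$ is denoted by a bar.

\begin{definition}
A finite family of marked pairs $(\varphi_j,\alpha_j)$ is \emph{aperiodic} if there is a place, good for every $\varphi_j$, at which no $\ov\alpha_j$ is periodic under $\ov\varphi_j$.
\end{definition}

Places extend to any larger finitely generated field, so this notion does not depend on $K$. The maps in a family may be repeated.

\begin{theorem}[Simultaneous Hasse principle for marked points]\label{thm:hasse}
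Let $(\varphi_j,\alpha_j)$ be a finite family of marked pairs in which no $\alpha_j$ is periodic. The family is aperiodic in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\alpha_j$ is admissible.
\item The inadmissible members have the same map and lie in one grand orbit, and $\alpha_j$ is preperiodic whenever $\varphi_j$ is dynamically affine.
\end{enumerate}
\end{theorem}

Over a number field, an aperiodic family is nonperiodic modulo a set of primes of positive density (Remark~\ref{rem:density}). Thus Theorem~\ref{thm:hasse} extends \cite[Theorem~2.3]{Mishra}.

The main case is that of an eventually stable wandering point $\alpha$ and a map $\varphi$ that is not dynamically affine. Suppose that every element of an open set $U$ of Galois automorphisms close to the identity fixes an infinite backward orbit of $\alpha$. In Section~\ref{sec:combinatorics}, an orbit count bounds the number of distances at which a second fixed vertex can branch off such a backward orbit. In Section~\ref{sec:large}, by contrast, we find fixed branches at arbitrarily many distances along the \emph{forward} orbit. At a place with Frobenius in $U$ the point $\alpha$ is periodic, so the forward orbit and the fixed backward orbit run through the same cycle. Hensel's lemma then moves the forward branches into the backward tree, which gives a contradiction. Section~\ref{sec:other} treats the other marked points, and Section~\ref{sec:hasse} combines the cases.

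\subsection{From one place to return sets}

The link with the conjecture is the following criterion, in which admissibility plays no role.

\begin{theorem}[One place suffices]\label{thm:criterion}
In the setting of Theorem~\ref{thm:main}, let the finite sets $A_i$ be arbitrary. Suppose that the pairs $(\varphi_i,\alpha)$, with $\alpha\in A_i$ wandering and not precritical, form an aperiodic family. Then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

At a given place this hypothesis is a finite computation. It involves neither the critical points, nor $X$, nor the starting point. We prove the theorem in Sections~\ref{sec:split} and~\ref{sec:curves}. Since we work over finitely generated fields throughout, the marked points never have to be specialized to $\ov\QQ$.

\subsection{Notation and terminology}

A point is \emph{wandering} if its forward orbit is infinite. Two points lie in the same \emph{grand orbit} if their forward orbits meet. The \emph{merging time} $\mu(y,z)$ is the least $t\ge0$ with $\varphi^t(y)=\varphi^t(z)$, if there is one. The local degree of $\varphi$ at $y$ is $\deg_y\varphi$.

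Write $G_K=\Gal(\ov K/K)$. For a place $v$, the closure $K_v$ of $v(K)$ is finite over $\QQ_p$. Its ring of integers is $\cO_v$ and its residue field is $k_v$. Restriction gives a homomorphism $\Gal(\ov\QQ_p/K_v)\to G_K$. A \emph{Frobenius element at $v$} is the image of an automorphism that induces $z\mapsto z^{\#k_v}$ on $\ov{\mathbb F}_p$.

A property holds at \emph{almost all places} if there is a finite set $S\subseteq\ov K$ such that it holds at every place that is integral on $S$. For instance, almost all places are good for a given map, keep two given distinct points distinct, and keep a given noncritical point noncritical. In particular, a strictly preperiodic point has nonperiodic reduction at almost all places. At a place of good reduction,
\begin{equation}\label{eq:fiber}
\text{the fiber }\varphi^{-n}(\zeta)\text{ reduces to the fiber }\ov\varphi^{\,-n}(\ov\zeta),\text{ with multiplicities.}
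\end{equation}

\part{Arithmetic Inputs}

\section{Frobenius Elements and Fixed Ends}

Part (a) of the next lemma is a standard embedding argument; compare \cite[Section~8]{Mishra}.

\begin{lemma}\label{lem:cheb}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $R$ be a finitely generated domain, smooth over $\ZZ$, with fraction field $K$. Let $\mathfrak m$ be a maximal ideal and $k=R/\mathfrak m$. Then $R\to k$ lifts to an injective homomorphism from $R$ to the Witt ring $W(k)$.
\item Let $U\subseteq G_K$ be open and nonempty, and let $S\subseteq\ov K$ be finite. There is a place $v$, integral on $S$ and with $K_v/\QQ_p$ unramified, that has a Frobenius element in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ring $R$ embeds in its completion at $\mathfrak m$, which is $W(k)[[T_1,\dots,T_e]]$ by smoothness. Each point of $(pW(k))^e$ gives a lift. A nonzero power series vanishes on a closed nowhere dense set of such points. Since $R$ is countable, Baire's theorem gives an injective lift.

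(b) We may assume that $U=\sigma G_L$, where $L/K$ is finite Galois and contains $S$. Choose $R$ as in (a) so that its integral closure $R'$ in $L$ is \'etale over $R$ and contains $S$. By the Chebotarev theorem for schemes of finite type over $\ZZ$ \cite[Theorem~7]{Serre}, the element $\sigma|_L$ is the Frobenius of a maximal ideal $\mathfrak m'$ of $R'$. Apply (a) to $\mathfrak m'\cap R$, and extend the embedding to a place that induces $\mathfrak m'$ on $R'$. Then $K_v=W(k)[1/p]$, and the Frobenius elements at $v$ restrict to $\sigma|_L$.
\end{proof}

For a marked pair $(\varphi,\alpha)$, put $T_n=\varphi^{-n}(\alpha)$ and $\cE=\varprojlim T_n$. The elements $\xi=(\xi_n)_{n\ge0}$ of $\cE$ are the \emph{ends} of the backward tree. Let
\[
\cF(\varphi,\alpha)=\{\sigma\in G_K:\sigma\text{ fixes an end}\}.
\]
An inverse limit of nonempty finite sets is nonempty. Hence $\sigma\in\cF(\varphi,\alpha)$ exactly when $\sigma$ has a fixed point in every $T_n$, and $\cF(\varphi,\alpha)$ is closed.

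\begin{lemma}\label{lem:cycle}
Let $v$ be good for $\varphi$, and let $\sigma\in\Gal(\ov\QQ_p/K_v)$ induce $z\mapsto z^Q$ on $\ov{\mathbb F}_p$, where $Q>1$ is a power of $p$. If $\sigma$ fixes an end $\xi$, then $\ov\alpha$ is periodic and every $\ov\xi_n$ lies on its cycle.
\end{lemma}

\begin{proof}
All the points $\ov\xi_n$ lie in the finite set $\PP^1(\mathbb F_Q)$, so some value occurs infinitely often. That value is periodic, and every $\ov\xi_n$ belongs to its forward orbit.
\end{proof}

\begin{lemma}\label{lem:equiv}
For a finite family of marked pairs over $K$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The family is aperiodic.
\item The sets $\cF(\varphi_j,\alpha_j)$ do not cover $G_K$.
\item There is an integer $M$ with the following property. For every finite $S\subseteq\ov K$, there is a good place $v$, integral on $S$ and with $K_v/\QQ_p$ unramified, such that $\ov\alpha_j\notin\ov\varphi_j^{\,M}(\PP^1(k_v))$ for all $j$.
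\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cycle} shows that (i) implies (ii). A periodic point has preimages of every order on its own cycle, so (iii) implies (i).

Assume (ii). There are an integer $M$ and a nonempty open set $U\subseteq G_K$ whose elements fix no point of any $\varphi_j^{-M}(\alpha_j)$. Enlarge $S$ so that places integral on $S$ are good and reduce each of these finite sets injectively. Take $v$ from Lemma~\ref{lem:cheb}(b). By \eqref{eq:fiber}, a $k_v$-rational point of $\ov\varphi_j^{\,-M}(\ov\alpha_j)$ would have a unique lift to $\varphi_j^{-M}(\alpha_j)$. Frobenius would fix this lift, which is impossible.
\end{proof}

By (ii), aperiodicity is independent of the coordinate on $\PP^1$.

\begin{remark}\label{rem:density}
Let $K$ be a number field. The same proof and the usual Chebotarev theorem give (iii) for a set of primes of positive density.

Moreover, for fixed maps $\varphi_1,\dots,\varphi_s$ over $K$, the tuples $(\alpha_j)\in K^s$ that fail to be aperiodic lie in a thin set. Indeed, over $\ov K(t_1,\dots,t_s)$ the Galois group of the equations $\varphi_j(z)=t_j$ is a product of transitive groups. By Jordan's theorem it contains an element that fixes no root, and Hilbert's irreducibility theorem gives (ii) outside a thin set. So Theorem~\ref{thm:criterion} applies to most configurations of degenerate fibers for any coordinate maps over $K$.
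\end{remark}

\section{Large Galois Orbits along a Forward Orbit}\label{sec:large}

In this section $\varphi\in K(z)$ has degree $d\ge2$ and is not dynamically affine.

\subsection{A genus estimate}

For $b\in\PP^1(\ov K)$, let $\nu_t(b)$ be the least common multiple of the local degrees of $\varphi^t$ above $b$. Then $\nu_t(b)$ divides $\nu_{t+1}(b)$. Put $\nu(b)=\sup_t\nu_t(b)$, which may be infinite. If $\varphi$ is not postcritically finite, the sum $\sum_b(1-1/\nu(b))$ is infinite. For a postcritically finite map this sum is at least $2$, with equality only for dynamically affine maps; see \cite[Section~9]{DH} and \cite[Sections~3--4]{Milnor}. We may therefore fix $t_0$ and distinct points $b_1,\dots,b_r$ such that the integers $\nu_i=\nu_{t_0}(b_i)$ satisfy
\[
\sum_{i=1}^r\Bigl(1-\frac1{\nu_i}\Bigr)=2+\kappa,\qquad\kappa>0.
\]
Put $c=\kappa/(2d^{t_0})$. The point of the next lemma is that $c$ does not depend on $h$.

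\begin{lemma}\label{lem:genus}
Let $Y$ be a smooth projective connected curve of genus at most $1$ over $\ov K$, let $h:Y\to\PP^1$ be nonconstant, and let $t\ge t_0$. Then the equation $\varphi^t(y)=h$ has a root of degree at least $cd^t$ over $\ov K(Y)$.
\end{lemma}

\begin{proof}
Put $D=\deg h$, $e_P=\deg_Ph$ and $e_y=\deg_y\varphi^t$. Let $Z=\bigsqcup_jZ_j$ be the normalization of the curve $h(P)=\varphi^t(y)$ in $Y\times\PP^1$, written as a union of components. Put $\delta_j=\deg(Z_j/Y)$, so that $\sum_j\delta_j=d^t$. We estimate the degree $\rho$ of the ramification divisor of $Z\to Y$ in two ways.

By Riemann--Hurwitz, $\sum_P(e_P-1)\le2D$. Hence at least $(r-2)D$ points of $Y$ lie above $b_1,\dots,b_r$. At most $D/\nu_i$ of the points above $b_i$ satisfy $\nu_i\mid e_P$, and $\sum_i1/\nu_i=r-2-\kappa$. So at least $\kappa D$ points $P$ lie above some $b_i$ and satisfy $\nu_i\nmid e_P$.

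For such a point $P$, choose $y_0\in\varphi^{-t_0}(b_i)$ for which $e=\deg_{y_0}\varphi^{t_0}$ does not divide $e_P$. Then $e\ge2$. Every $y\in\varphi^{-(t-t_0)}(y_0)$ has $e\mid e_y$, hence $e_y\nmid e_P$, and these numbers $e_y$ add up to $ed^{t-t_0}$. Above $(P,y)$ there are $\gcd(e_P,e_y)$ points of $Z$, each of ramification index $e_y/\gcd(e_P,e_y)$ over $Y$. Together they contribute $e_y-\gcd(e_P,e_y)\ge e_y/2$ to $\rho$. Therefore
\[
\rho\ge\kappa Dd^{t-t_0}.
\]

On the other hand, $Z_j$ has degree $\delta_j'=D\delta_j/d^t$ over the $y$-line, and its function field is generated by $\ov K(Y)$ and $y$. The Castelnuovo inequality \cite[Theorem~3.11.3]{Stichtenoth} gives
\[
g(Z_j)\le\delta_jg(Y)+(\delta_j-1)(\delta_j'-1).
\]
By Riemann--Hurwitz, the ramification of $Z_j\to Y$ has degree at most $2(\delta_j-1)\delta_j'$. Summing over $j$, we obtain
\[
\rho\le\sum_j\frac{2D\delta_j^2}{d^t}\le2D\max_j\delta_j.
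\]
The two estimates give $\max_j\delta_j\ge cd^t$.
\end{proof}

\begin{lemma}\label{lem:faltings}
Let $L/K$ be finite and let $t\ge t_0$. For all but finitely many $a\in\PP^1(L)$, the group $G_L$ has an orbit of size at least $cd^t$ on $\varphi^{-t}(a)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the splitting field of $\varphi^t(y)=u$ over $L(u)$. If $a$ is not a critical value of $\varphi^t$, let $\Delta\subseteq\Gal(\Omega/L(u))$ be a decomposition group above $u=a$. The $G_L$-orbits on $\varphi^{-t}(a)$ have the same sizes as the $\Delta$-orbits on the roots in $\Omega$. Also, the smooth projective curve $Y$ over $L$ with function field $\Omega^\Delta$ has an $L$-rational point above $a$. In particular $Y$ is geometrically connected.

There are finitely many subgroups $\Delta$, so it suffices to consider one that occurs for infinitely many $a$. Then $Y(L)$ is infinite. By Faltings' theorem over finitely generated fields \cite[Chapter~VI]{FW}, the genus of $Y$ is at most $1$. Lemma~\ref{lem:genus} gives a root of degree at least $cd^t$ over $\ov K(Y)$, and hence over $\Omega^\Delta$. Its $\Delta$-orbit has the required size.
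\end{proof}

\subsection{Fixed branches}

A large orbit has few conjugates, so its stabilizer has small index. This gives fixed points in all cosets close to the identity.

\begin{proposition}\label{prop:forward}
Let $\alpha\in\PP^1(K)$ be wandering, and put $a_k=\varphi^k(\alpha)$. There is an open subgroup $H\subseteq G_K$ with the following property. For every nonempty open $U\subseteq H$ and every $J\ge1$, there are $k\ge0$ and $y_1,\dots,y_J\in\PP^1(\ov K)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item each $y_i$ is fixed by some element of $U$;
\item the merging times $t_i=\mu(y_i,a_k)$ are defined, positive and distinct;
\item $\varphi^{t_i}$ is unramified at $y_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a nonprincipal ultrafilter on the positive integers, and say that a property holds for \emph{most} integers if it holds on a member of the ultrafilter. The letter $N$, with or without decorations, denotes an open normal subgroup of $G_K$.

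\emph{Step 1: a stable large orbit.} Fix $t\ge t_0$. Since $\alpha$ is wandering, the set $S_{t,k}=\varphi^{-t}(a_{k+t})$ has exactly $d^t$ points for all large $k$. Identify it with $\{1,\dots,d^t\}$ in any way. For a given $N$, consider the partition of $S_{t,k}$ into $N$-orbits, together with the action of $G_K/N$ on the parts. There are finitely many possibilities for these data, so they take one value $\mathcal P_t(N)$ for most $k$.

If $N'\subseteq N$, then $\mathcal P_t(N')$ refines $\mathcal P_t(N)$, compatibly with the actions. Choose $N_t$ so that the number of parts is maximal. Then $\mathcal P_t(N)=\mathcal P_t(N_t)$ for all $N\subseteq N_t$. By Lemma~\ref{lem:faltings}, applied to the fixed field of $N_t$, this partition has a part $O_t$ of size at least $cd^t$. The conjugates of $O_t$ are disjoint and of equal size. Hence the stabilizer $H_t$ of $O_t$ is an open subgroup of index at most $1/c$.

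\emph{Step 2: the subgroup $H$.} For each $N$, the group $H_tN$ takes one value $H(N)$ for most $t$. It has index at most $1/c$, and $H(N')\subseteq H(N)$ when $N'\subseteq N$. So $H(N)$ is equal to one open subgroup $H$ for all sufficiently small $N$.

\emph{Step 3: the points $y_i$.} The set $U$ contains a coset $\sigma N$ with $H(N)=H$. For infinitely many $t$ we have $\sigma\in H_tN$, so there is $\tau_t\in H_t\cap\sigma N$. Fix $s\ge1$ with $d^{-s}<c$. Select $J$ such values of $t$, each at least $\max(s,t_0)$ and any two differing by at least $s$. Let $N'$ be the intersection of $N$ with the corresponding groups $N_t$. Choose $k$ so that, for each selected $t$, the set $S_{t,k}$ has $d^t$ points and realizes $\mathcal P_t(N')$.

Then $O_t\subseteq S_{t,k}$ is an $N'$-orbit preserved by $\tau_t$. At most $d^{t-s}<\#O_t$ points merge with $a_k$ by time $t-s$. Hence some $y\in O_t$ satisfies $t-s<\mu(y,a_k)\le t$. Since $\tau_ty\in N'y$, some element of $N'\tau_t\subseteq U$ fixes $y$. The intervals $(t-s,t]$ are disjoint, and $\varphi^t$ is unramified on $S_{t,k}$. These $J$ points therefore satisfy (i)--(iii).
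\end{proof}

\section{Galois-Group Combinatorics of Eventually Stable Points}\label{sec:combinatorics}

\subsection{Counting on a minimal coset}

We use the coset form of Burnside's lemma. Let $N\subseteq G_K$ be open and normal, let $\sigma\in G_K$, and let $Y$ be a finite set with a continuous action of $G_K$. Then
\begin{equation}\label{eq:burnside}
\operatorname*{mean}_{\tau\in\sigma N}\ \#\{y\in Y:\tau y=y\}=\#\{N\text{-orbits in }Y\text{ preserved by }\sigma\}.
\end{equation}
Indeed, the proportion of $\sigma N$ that fixes $y$ is $1/\#(Ny)$ if $\sigma$ preserves $Ny$, and is zero otherwise.

\begin{proposition}\label{prop:count}
Let $\alpha$ be eventually stable for $\varphi$. Every nonempty open set $U_0\subseteq G_K$ contains a nonempty open set $U$ for which there are integers $m$ and $n_0$ with the following property. For each $n\ge n_0$, the set
\[
\{\mu(\xi_n,\eta):\ \xi\in\cE\text{ and }\eta\in T_n\text{ are fixed by a common element of }U\}
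\]
has at most $m^2$ elements.
\end{proposition}

\begin{proof}
Let $N$ be open and normal in $G_K$. By eventual stability, $\#(T_n/N)$ is bounded. The maps $T_{n+1}\to T_n$ are surjective, so $\cE/N=\varprojlim T_n/N$ is finite and equals $T_n/N$ for all large $n$.

Let $m(\sigma N)$ be the number of fixed points of $\sigma$ on $\cE/N$. Among all cosets of open normal subgroups contained in $U_0$, choose $U=\sigma N$ for which $m=m(U)$ is least. Let $N'\subseteq N$ be open and normal in $G_K$. By minimality, each $\tau\in U$ has at least $m$ fixed points on $\cE/N'$. By \eqref{eq:burnside}, the mean number is $m$. Hence
\begin{equation}\label{eq:constant}
\text{every }\tau\in U\text{ has exactly }m\text{ fixed points on }\cE/N'.
\end{equation}

Choose $n_0$ so that $T_n/N=\cE/N$ for $n\ge n_0$. Fix such an $n$, and take $N'$ small enough to act trivially on $T_n$. By \eqref{eq:burnside}, the mean number of fixed points of $\tau\in U$ on $T_n$ is $m$. By \eqref{eq:constant}, the mean number on $Y=(\cE/N')\times T_n$ is then $m^2$. So exactly $m^2$ of the $N$-orbits in $Y$ are preserved by $\sigma$.

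The function $(N'\xi,\eta)\mapsto\mu(\xi_n,\eta)$ is well defined on $Y$ and is Galois invariant. A point of $Y$ fixed by an element of $U$ lies in one of the $m^2$ preserved orbits. This proves the bound.
\end{proof}

\subsection{Moving forward branches into the backward tree}

\begin{theorem}\label{thm:nowhere}
Suppose that $\varphi$ is not dynamically affine and that $\alpha$ is wandering and eventually stable. Then there is an open subgroup $H\subseteq G_K$ such that $\cF(\varphi,\alpha)\cap H$ is nowhere dense.
\end{theorem}

\begin{proof}
Take $H$ from Proposition~\ref{prop:forward}. Suppose that the closed set $\cF(\varphi,\alpha)\cap H$ contains a nonempty open set $U_0$. Take $U\subseteq U_0$, $m$ and $n_0$ from Proposition~\ref{prop:count}. Apply Proposition~\ref{prop:forward} to $U$ with $J=m^2+1$, and obtain $k$, the points $y_i$, and the times $t_i$.

For each $i$, the elements of $U$ that fix $y_i$ form a nonempty open set. By Lemma~\ref{lem:cheb}(b), this set contains a Frobenius element $\sigma_i$ at a good place $v_i$. We may require that $\ov\varphi^{\,t_i}$ be unramified at $\ov y_i$ and that $\mu(\ov y_i,\ov a_k)=t_i$, since both conditions hold at almost all places.

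As $\sigma_i\in U_0$, it fixes an end $\xi^{(i)}$. By Lemma~\ref{lem:cycle}, the reduction of $\alpha$ at $v_i$ is periodic, say of period $r_i$, and $\xi^{(i)}$ reduces into its cycle. Choose one integer
\[
n\ge\max(n_0,t_1,\dots,t_J)\quad\text{with}\quad r_1\cdots r_J\mid n+k.
\]

Fix $i$, write $\xi=\xi^{(i)}$, and reduce at $v_i$. Both $\ov\xi_n$ and $\ov a_k$ lie on the cycle of $\ov\alpha$, and $\ov\varphi^{\,n}$ sends both to $\ov\alpha$. Therefore $\ov\xi_n=\ov a_k$. It follows that $\ov y_i$ is a simple solution of $\ov\varphi^{\,t_i}(z)=\ov\xi_{n-t_i}$. By \eqref{eq:fiber}, there is a unique point $\eta_i$ with
\[
\varphi^{t_i}(\eta_i)=\xi_{n-t_i},\qquad\ov\eta_i=\ov y_i.
\]
It lies in $T_n$. The Frobenius element $\sigma_i$ fixes $\xi_{n-t_i}$ and $y_i$, so by uniqueness it fixes $\eta_i$. The merging time of $\xi_n$ and $\eta_i$ is at most $t_i$. It is also at least the merging time of their reductions, which is $t_i$.

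Thus the $m^2+1$ distinct integers $t_i$ all belong to the set in Proposition~\ref{prop:count}. This is a contradiction.
\end{proof}

\section{The Remaining Marked Points}\label{sec:other}

\subsection{Dynamically affine maps}

The genus estimate is not available for these maps, and we use Kummer theory in its place.

\begin{proposition}\label{prop:affine}
A finite family of marked pairs with dynamically affine maps and wandering points is aperiodic.
\end{proposition}

\begin{proof}
For each member $(\varphi,\alpha)$, there are a group $E$, equal to $\mathbb G_m$ or to an elliptic curve, a self-map $\lambda$ of $E$ of degree $d=\deg\varphi$, and a nonconstant morphism $\theta:E\to\PP^1$ with $\theta\circ\lambda=\varphi\circ\theta$. The image of $\theta$ contains all wandering points. Taking a fixed point of $\lambda$ as the origin, we may assume that $\lambda$ is a group endomorphism. The points $P\in\theta^{-1}(\alpha)$ have infinite order. Enlarge $K$ so that all these objects are defined over $K$. We write $E$ additively.

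Suppose that $\sigma$ fixes an end $\xi$ of $\alpha$. Then $\sigma^{(\deg\theta)!}$ acts trivially on the nonempty set $\varprojlim\theta^{-1}(\xi_n)$. So it fixes a backward $\lambda$-orbit $(P_n)_{n\ge0}$ of some $P\in\theta^{-1}(\alpha)$. By Lemma~\ref{lem:equiv}, it suffices to find $\sigma\in G_K$ such that no positive power of $\sigma$ fixes such a backward orbit, for any of the finitely many triples $(E,\lambda,P)$.

Let $A$ be a nonzero product of elliptic curves that includes all those occurring above, and put $L=K(A_{\rm tors})$. This field contains all roots of unity. Let $T=\varprojlim\ker\lambda^n$. The group $T$ is torsion-free, because $\lambda$ is nilpotent on the finite group $E[\ell]\cap\bigcup_n\ker\lambda^n$ for each prime $\ell$. Choose a backward orbit $(P_n)$ of $P$, and define a cocycle
\[
\chi:G_K\to T,\qquad \chi(\sigma)=(\sigma P_n-P_n)_n.
\]
Its restriction to $G_L$ is a continuous homomorphism, independent of the chosen backward orbit. We claim that this restriction is nonzero.

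By a theorem of Serre \cite[Th\'eor\`eme~3]{Wintenberger}, the Galois image on the torsion of an abelian variety over a number field contains the $e$-th powers of all homotheties in $\widehat\ZZ^\times$, for some $e\ge1$. The same holds over $K$, since the Galois image of a specialization with good reduction is a subgroup of the generic image. So some $\gamma\in G_K$ acts on $A_{\rm tors}$ by a scalar $a$ whose $\ell$-adic components all have infinite order. By the Weil pairing it acts on roots of unity by $a^2$. Thus $\gamma$ is central in $\Gal(L/K)$, and it acts on $T$ by a scalar $b\in\{a,a^2\}$.

If $\chi$ vanished on $G_L$, the equality $\chi(\gamma\sigma)=\chi(\sigma\gamma)$ would give
\[
(b-1)\chi(\sigma)=(\sigma-1)\chi(\gamma).
\]
Now $T$ is a module over $\prod_{\ell\mid d}\ZZ_\ell$, and in this ring $b-1$ divides a positive integer $f$. Hence $f\chi(\sigma)=(\sigma-1)z$ for some $z=(z_n)\in T$ independent of $\sigma$. The points $Q_n=fP_n-z_n$ are then $K$-rational, and they form a backward orbit of $fP$.

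These points lie in a finitely generated $\lambda$-stable group $\Lambda$. For an elliptic curve, take $\Lambda=E(K)$. For $\mathbb G_m$, take the unit group of a normal finitely generated domain with fraction field $K$ in which $P$ is a unit; see \cite[Chapters~2 and~6]{Lang} for finite generation. All eigenvalues of $\lambda$ on $\Lambda\otimes\mathbb R$ have absolute value greater than $1$. So $Q_n\to0$ in $\Lambda\otimes\mathbb R$, and $Q_n$ is torsion for large $n$. Then $P$ is torsion, a contradiction. This proves the claim.

Since $T$ is torsion-free, the kernel of $\chi|_{G_L}$ is a closed subgroup of infinite index, and is therefore nowhere dense in $G_L$. Choose $\sigma\in G_L$ outside these finitely many kernels. Then $\chi(\sigma^n)=n\chi(\sigma)\ne0$ for all $n\ge1$ and all triples, as required.
\end{proof}

\subsection{Critical cycles}

The next proposition rests on the idea of Mishra \cite{Mishra} and Zhang \cite{Zhang} of combining inertia with a power of Frobenius. We need it at a prescribed place and in the presence of other marked points, so we include a proof.

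\begin{proposition}\label{prop:critical}
Let $(\varphi_j,\alpha_j)$ be a finite family in which no $\alpha_j$ is periodic, and let $v$ be good for every $\varphi_j$. Suppose that each $\ov\alpha_j$ is either nonperiodic or lies on a cycle that contains a critical point of $\ov\varphi_j$. Then the family is aperiodic.
\end{proposition}

\begin{proof}
Work in $\ov\QQ_p$, with valuation $\ord$. Consider an index $j$ for which $\ov\alpha_j$ has period $r$, and put $h=\varphi_j^r$. The local degree $q=q_j$ of $\ov h$ at $\ov\alpha_j$ is at least $2$. It is prime to $p$, being a product of integers at most $\deg\varphi_j$. By Hensel's lemma, $h$ has a fixed point in the residue disk $D$ of $\alpha_j$. Move this point to $0$ by an integral change of coordinate, and rescale by a unit in a finite extension $L$ of $K_v$. Then $D=\{\ord u>0\}$, and on $D$
\[
h(u)=\sum_{i\ge1}c_iu^i,\qquad c_i\in\cO_L,\quad c_q=1,\quad\ord c_i\ge\varepsilon\ \ (i<q),
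\]
for some $\varepsilon>0$. For $u\in D\setminus\{0\}$ it follows that
\[
\ord h(u)\ge\ord u+\min(\varepsilon,\ord u),
\]
and that $h(u)/u^q$ is a principal unit when $\ord u<\varepsilon/q$.

The coordinate $u_0$ of $\alpha_j$ is nonzero, since $\alpha_j$ is not periodic. Fix $k_0>q\ord(u_0)/\varepsilon$, and let $W_j$ be the finite set of solutions of $h^{k_0}(w)=u_0$ in $D$. Let $(u_k)$ be any backward $h$-orbit of $u_0$ in $D$. The displayed inequality shows that $\ord u_k<\varepsilon/q$ for $k\ge k_0$. Hence $u_{k_0}/u_{k_0+i}^{q^i}$ is a principal unit of the local field $L(u_{k_0+i})$, and so it is a $q^i$-th power there. We conclude:
\begin{equation}\label{eq:root}
\text{for every }i,\text{ the point }u_{k_0}\in W_j\text{ has a }q_j^i\text{-th root in }L(u_{k_0+i}).
\end{equation}

Enlarge $L$ so that it serves for all these indices $j$ and contains every $W_j$. Let $\varpi$ be a uniformizer. Write each $w\in\bigcup_jW_j$ as $\epsilon_w\varpi^{n_w}$, with $\epsilon_w$ a unit and $n_w\ge1$. Choose $i$ with $2^i>n_w$ for all $w$, and put $N=\prod_jq_j^i$. Let $L'/L$ be a finite unramified extension containing the $N$-th roots of $1$ and of every $\epsilon_w$. The extension $L'(\varpi^{1/N})/L'$ is cyclic and totally ramified of degree $N$. So there is $\sigma\in\Gal(\ov\QQ_p/L')$ that induces the Frobenius of the residue field of $L'$ and multiplies $\varpi^{1/N}$ by a primitive $N$-th root of unity. Since $0<n_w<q_j^i$, this element moves every $q_j^i$-th root of every $w\in W_j$.

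Suppose that $\sigma$ fixes an end $\xi$ of some $\alpha_j$. By Lemma~\ref{lem:cycle}, the point $\ov\alpha_j$ is periodic, and the points $\xi_{rk}$ form a backward $h$-orbit in $D$. This contradicts \eqref{eq:root}. Lemma~\ref{lem:equiv} now shows that the family is aperiodic.
\end{proof}

\begin{corollary}\label{cor:add}
An aperiodic family remains aperiodic after adding finitely many marked pairs whose points are nonperiodic and are either preperiodic or precritical.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:equiv}(iii), there is a place, good for all the maps, at which the old points and the new strictly preperiodic points have nonperiodic reduction. By \eqref{eq:fiber}, critical points reduce to critical points. So if a precritical point has periodic reduction, its cycle contains a critical point. Apply Proposition~\ref{prop:critical}.
\end{proof}

\subsection{A single wandering point}

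Over number fields the following fact is contained in \cite{BGKT,BGHKST}.

\begin{lemma}\label{lem:single}
A single marked pair $(\varphi,\alpha)$ with $\alpha$ wandering is aperiodic.
\end{lemma}

\begin{proof}
After enlarging $K$ and changing the coordinate, we may assume that $0$, $1$ and $\infty$ are strictly preperiodic. Choose $R$ as in Lemma~\ref{lem:cheb}(a) so that every place integral on $R$ is good and gives these three points nonperiodic reduction.

Suppose that $\ov\alpha$ is periodic at all such places. Then no $a_k=\varphi^k(\alpha)$ reduces to $0$, $1$ or $\infty$. Hence $a_k^{\pm1}$ and $(1-a_k)^{\pm1}$ are integral at all such places, and we claim that they lie in $R$. Indeed, an element $z\in K\setminus R$ has a pole along a prime divisor, so $1/z$ is regular and vanishes at some closed point. By Lemma~\ref{lem:cheb}(a), $z$ is not integral at a place above that point.

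The points $a_k$ thus give infinitely many solutions of $u+u'=1$ in the finitely generated group $R^\times$. This contradicts the finiteness theorem for the unit equation \cite[Chapter~8]{Lang}.
\end{proof}

\section{The Hasse Principle and Residue Avoidance}\label{sec:hasse}

\subsection{Proof of Theorem~\ref{thm:hasse}}

By Corollary~\ref{cor:add}, we may discard the members whose points are preperiodic or precritical. Let $I$ be the set of remaining indices for which $\varphi_j$ is not dynamically affine and $\alpha_j$ is eventually stable. By Theorem~\ref{thm:nowhere}, there is a finite extension $L/K$ such that $\cF(\varphi_j,\alpha_j)\cap G_L$ is nowhere dense for all $j\in I$.

The members outside $I$ form an aperiodic family. In case (a), this is Proposition~\ref{prop:affine}. In case (b), their points have a common forward image, which is wandering. Lemma~\ref{lem:single} gives a good place at which this image has nonperiodic reduction, and then so do all its preimages.

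By Lemma~\ref{lem:equiv} over $L$, the sets $\cF(\varphi_j,\alpha_j)$ with $j\notin I$ miss a nonempty open subset of $G_L$. Finitely many nowhere dense sets cannot cover this subset. So the sets $\cF(\varphi_j,\alpha_j)$ do not cover $G_L$, and the whole family is aperiodic. \qed

\subsection{Residue avoidance}

\begin{proposition}\label{prop:avoid}
Let $\varphi_1,\dots,\varphi_g\in K(z)$ have degree at least $2$. Let $A_i\subseteq\PP^1(K)$ be finite sets whose wandering points form an aperiodic family, and let $x_i\in\PP^1(K)$ be wandering under $\varphi_i$. There is an integer $M$ with the following property. For every finite $S\subseteq\ov K$, there is a place $v$, integral on $S$ and with $K_v/\QQ_p$ unramified, such that
\[
\ov{\varphi_i^n(x_i)}\notin\ov{A_i}\qquad\text{for all }i\text{ and all }n\ge M.
\]
\end{proposition}

\begin{proof}
Let $C_i$ be the union of the cycles of the periodic points in $A_i$, and put
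\[
A_i'=\bigl(A_i\cup\varphi_i^{-1}(C_i)\bigr)\setminus C_i.
\]
We may enlarge $K$ to contain these points. Each point of $A_i'$ is strictly preperiodic or is a wandering point of $A_i$. By Corollary~\ref{cor:add}, they form an aperiodic family. Take $M$ and $v$ from Lemma~\ref{lem:equiv}(iii). Since $\varphi_i^M(x_i)\notin C_i$, we may first enlarge $S$ so that its reduction lies outside $\ov{C_i}$.

For $n\ge M$, the reduction of $\varphi_i^n(x_i)$ lies in $\ov\varphi_i^{\,M}(\PP^1(k_v))$, and hence outside $\ov{A_i'}$. By \eqref{eq:fiber}, the preimage of $\ov{C_i}$ is contained in $\ov{C_i}\cup\ov{A_i'}$. Induction from $n=M$ shows that the reduced orbit also avoids $\ov{C_i}$.
\end{proof}

\part{Results over the Complex Numbers}

\section{Interpolation and Split Bases}\label{sec:split}

The following is the interpolation argument of \cite{BGT}, arranged so that smoothness is not needed.

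\begin{lemma}\label{lem:interp}
Let $\cO$ be the ring of integers of a finite unramified extension of $\QQ_p$, with $p\ge3$. Let $\mathcal X$ be a separated $\cO$-scheme of finite type, let $\mathcal U\subseteq\mathcal X$ be open, and let $f:\mathcal U\to\mathcal X$ be an unramified $\cO$-morphism. Suppose that $x_n\in\mathcal U(\cO)$ and $x_{n+1}=f(x_n)$ for all $n\ge0$. Then $\{n:x_n\in V\}$ is a finite union of arithmetic progressions for every closed subset $V$ of the generic fiber.
\end{lemma}

\begin{proof}
The reductions of the $x_n$ are eventually periodic. After discarding initial terms, splitting into residue classes, and replacing $f$ by an iterate on a smaller open set, we may assume that they all equal one point $z$.

Let $\Lambda$ be the completed local ring of $\mathcal X$ at $z$, with maximal ideal $\mathfrak m$. Choose $u=(u_1,\dots,u_e)$ in $\mathfrak m$ lifting a basis of $\mathfrak m/(\mathfrak m^2,p)$. Every element of $\Lambda$ is a power series in $u$ over $\cO$, in general not uniquely. Write $f^*u=h(u)$, with $h\in\cO[[T_1,\dots,T_e]]^e$. Then $h(0)\equiv0\pmod p$. Since $f$ is unramified, $f^*$ is surjective on $\mathfrak m/(\mathfrak m^2,p)$, so $h'(0)$ is invertible modulo $p$.

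The series $H(T)=p^{-1}h(pT)$ has integral coefficients tending to zero, and modulo $p$ it is an invertible affine map over a finite field. Hence $H^s(T)\equiv T\pmod p$ for some $s\ge1$. The points $w_n=u(x_n)/p\in\cO^e$ satisfy $w_{n+1}=H(w_n)$. For $p\ge3$, Poonen's theorem \cite[Theorem~1]{Poonen} says that the iterates of such a map $H^s$ are given by power series in the iteration index that converge on $\ZZ_p$. So $n\mapsto w_{a+sn}$ is given by such series for each $0\le a<s$.

Take finitely many local equations at $z$ for the closure of $V$, and write each as $G(u)$ with $G\in\cO[[T]]$. The point $x_{a+sn}$ lies in $V$ exactly when all the numbers $G(pw_{a+sn})$ vanish. Each is a convergent power series in $n\in\ZZ_p$. By Strassmann's theorem, it vanishes identically or has finitely many zeros.
\end{proof}

\begin{proposition}\label{prop:split}
In the setting of Theorem~\ref{thm:main}, suppose that $B'$ is a point and that the wandering points of the sets $A_i$ form an aperiodic family. Then the conclusion of that theorem holds, even if $X$ is only a separated scheme of finite type over $\CC$.
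\end{proposition}

\begin{proof}
Write $\pi=(\pi_1,\dots,\pi_g)$.

\emph{Step 1: preperiodic coordinates.} Suppose that $\pi_i(x)$ has finite forward orbit $P$. Then $P\cap A_i=\varnothing$, because the orbit of $x$ stays in $X^\circ$. Give $P$ its reduced structure, replace $X$ by the closed subscheme $\pi_i^{-1}(P)$, and forget the $i$-th coordinate. Since $d\pi_i$ vanishes on this subscheme, $F$ remains relatively unramified. We may therefore assume that every $\pi_i(x)$ is wandering.

\emph{Step 2: the unramified locus.} Let $A_i^+$ be the union of $A_i$ and the critical set of $\varphi_i$. By Corollary~\ref{cor:add}, the wandering points of the sets $A_i^+$ form an aperiodic family. Put
\[
U=\pi^{-1}\Bigl(\prod_i(\PP^1\setminus A_i^+)\Bigr).
\]
Let $\tau$ be a tangent vector at a point of $U$ with $dF(\tau)=0$. Then $d\beta(d\pi(\tau))=0$, so $d\pi(\tau)=0$, and hence $\tau=0$. Thus $F:U\to X$ is unramified.

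\emph{Step 3: an integral orbit.} Choose a finitely generated field $K$ over which all the data, including $x$, $V$ and the points of $A_i^+$, are defined. Take $M$ from Proposition~\ref{prop:avoid}, applied to $A_i^+$ and $\pi_i(x)$. Spread out over a finitely generated ring $R\subseteq K$ containing $1/2$. We obtain a separated model $\mathcal X$ of finite type, a morphism $\pi:\mathcal X\to(\PP^1_R)^g$, endomorphisms $\varphi_i$ of $\PP^1_R$, and sections extending $F^M(x)$ and the points of $A_i^+$. Let $\mathcal U\subseteq\mathcal X$ be the open set on which each $\pi_i$ avoids the sections from $A_i^+$. Its generic fiber is $U$. After enlarging $R$, the map $F$ extends to an unramified morphism $\mathcal U\to\mathcal X$ over $\beta$.

Take the place $v$ from Proposition~\ref{prop:avoid}, with $S$ a set of generators of $R$. Suppose that $n\ge M$ and $F^n(x)\in\mathcal X(\cO_v)$, as is true for $n=M$. The reduction of $\pi_i(F^n(x))$ avoids $\ov{A_i^+}$ for every $i$. So $F^n(x)\in\mathcal U(\cO_v)$, and therefore $F^{n+1}(x)\in\mathcal X(\cO_v)$. By induction, Lemma~\ref{lem:interp} applies to the orbit of $F^M(x)$. Since $K\to K_v$ is injective, the return set over $K_v$ is the return set over $\CC$.
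\end{proof}

\section{Products of Curves}\label{sec:curves}

We use the following structure theorem \cite[Theorem~2.5]{Mishra}. For an endomorphism $\beta'$ of a product $B'$ of smooth projective connected complex curves, there are integers $q\ge1$ and $N\ge0$, a smooth projective variety $Y$ with an \'etale endomorphism $\eta$, rational functions $\psi_1,\dots,\psi_r$ of degree at least $2$, and a morphism
\[
\lambda:Z=(\PP^1)^r\times Y\longrightarrow B'
\]
with image $(\beta')^{qN}(B')$, such that $(\beta')^q\circ\lambda=\lambda\circ\Psi$ for $\Psi=(\psi_1,\dots,\psi_r,\eta)$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Corollary~\ref{cor:add}, all the wandering points of the sets $A_i$ form an aperiodic family. Put $A_i^{(q)}=\bigcup_{0\le j<q}\varphi_i^{-j}(A_i)$. By Lemma~\ref{lem:equiv}(iii), there is a place, good for every $\varphi_i$ and $\varphi_i^q$, at which the wandering points of $A_i$ have nonperiodic reduction. Their preimages then have nonperiodic reduction too. So the wandering points of the sets $A_i^{(q)}$ form an aperiodic family for the maps $\varphi_i^q$.

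Let $\widetilde X=X\times_{B'}Z$, and let $\widetilde\pi:\widetilde X\to(\PP^1)^g\times(\PP^1)^r$ be the natural morphism. Mark the sets $A_i^{(q)}$ in the first $g$ coordinates and nothing in the others. Outside the marked fibers we have the morphism
\[
\widetilde F(y,z)=(F^q(y),\Psi(z)),
\]
which lies over $(\varphi_1^q,\dots,\varphi_g^q,\psi_1,\dots,\psi_r)$.

We check that $\widetilde F$ is relatively unramified. Let a tangent vector $(\tau,\tau')$ be killed by $d\widetilde\pi$ and $d\widetilde F$. Then $\tau'$ is tangent to $Y$ and is killed by $d\eta$, so $\tau'=0$. It follows that $d\pi(\tau)=0$. Now $dF$ maps $\ker d\pi$ injectively into $\ker d\pi$, so $dF^q(\tau)=0$ forces $\tau=0$.

For $0\le j<q$, the $B'$-coordinate of $F^{qN+j}(x)$ lies in the image of $\lambda$, so this point lifts to $\widetilde X$. The orbit of the lift avoids the marked fibers. Apply Proposition~\ref{prop:split} to this orbit and to the preimage of $V$. It shows that
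\[
\{n\ge0:F^{qN+j+qn}(x)\in V\}
\]
is a finite union of arithmetic progressions. These sets account for all but finitely many return times.
\end{proof}

\subsection{The results of the Introduction}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:one}]
The hypothesis of Theorem~\ref{thm:criterion} holds by parts (a) and (b) of Theorem~\ref{thm:hasse}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
We show that every point $\alpha$ is admissible. For a map of kind (i) this holds by definition. For a map of kind (ii), extend the given embedding to a finitely generated field $K$ over which $\alpha$ is also defined. It induces a discrete valuation on $K$ with finite residue field. Jones and Levy \cite[Theorem~1.3]{JL} proved that if a map has good reduction of the form $\gamma(z^{p^j})$ at such a valuation, then every nonperiodic point of $\PP^1(K)$ is eventually stable. Periodic points are admissible as well, so Theorem~\ref{thm:main} applies.
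\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:skew}]
For (a), take $X=B\times Y$ with the first projection. A tangent vector killed by $d\pi$ is tangent to $Y$, so the skew product is relatively unramified. For (b), take $Y=\mathbb A^r$ and let $\psi$ be multiplication by the companion matrix of the recurrence. Its determinant $\pm P_0$ does not vanish on $B^\circ$. Apply (a) to the point $(b,(u_0,\dots,u_{r-1}))$ and the hyperplane on which the first coordinate of $\mathbb A^r$ vanishes.
\end{proof}

\end{document}
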